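\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\title{Growth sequences of quasiperiodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the asymptotic theory of growth sequences from periodic graphs to
uniformly connected cut-and-project graphs with polytopal windows, the standard
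models of quasicrystals. Their rescaled balls converge to a convex body, which
determines the topological density and, for algebraic data, can be computed to
any precision. This body need not be a polytope. Moreover, no algorithm decides
whether it is one, already in dimension two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $x_0$ be a vertex of a graph $\Gamma$, and let $b_{\Gamma,x_0,i}$ be the
number of vertices at distance at most $i$ from $x_0$. These numbers form the
\textit{cumulative growth sequence}. Their differences form the \textit{growth
sequence}, which crystallographers call the coordination sequence. In dimension
$n$, the limit of $n\,b_{\Gamma,x_0,i}/i^n$ is the \textit{topological density}.

For periodic graphs, the theory is well developed. Rescaled balls converge to a
rational polytope $P_\Gamma$, whose volume gives the topological density
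(\cite{Zhu02,Fri13,ACIK}; see \cite[Appendix A]{IN}). The growth sequence is
eventually a quasi-polynomial, as conjectured in \cite{GKBS96} and proved in
\cite{NSMN21}. Inoue and Nakamura relate it to the Ehrhart theory of $P_\Gamma$
in \cite{IN}. There they also ask for an algorithm that determines it, and they
give one in \cite{IN2}. Both of their papers rest on the polytope $P_\Gamma$.

Quasicrystals are modelled by the cut-and-project method, in which a vertex or
an edge of a periodic graph is kept when its internal coordinate lies in a given
window. We take the windows to be polytopal and in regular position, and we call
the resulting graphs \textit{quasiperiodic} (Definition \ref{defi:qg}). Such a
graph is \textit{uniformly connected} if graph distance grows at most linearly
with Euclidean distance. Examples are the edge graphs and tile adjacency graphs
of the Penrose, Ammann--Beenker and icosahedral tilings.

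Results on the limit shape of these graphs concern special cases. Akiyama and
Imai \cite{AI16} show that it is a regular decagon for the Penrose tiling.
Demski, Hilgers and Shutov \cite{DHS22}, and Lutfalla and Perrot \cite{LP},
obtain polytopes for the tilings dual to multigrids. For model sets, Wang
\cite{Wan23} gives upper and lower bounds of order $i^n$, and Shutov
\cite{Shu25} expresses the topological density in terms of the limit shape. The
extension of the periodic theory is proposed in \cite[Section 1]{ACIK}, and the
survey \cite{HS} records the general cut-and-project case as unsolved. We divide
the problem into three questions.

\begin{quest}\label{q:exist}
Do the limit shape and the topological density always exist?
\end{quest}

\begin{quest}\label{q:poly}
Is the limit shape always a polytope?
\end{quest}

\begin{quest}[{cf.\ \cite[Question 1.1]{IN}}]\label{q:alg}
Can an algorithm determine the limit shape and the topological density?
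\end{quest}

This paper answers all three. The answer to Question \ref{q:exist} is yes, in
every dimension and codimension, with no Diophantine assumption.

\begin{thm}[$=$ Theorems \ref{thm:shape} and \ref{thm:approx}]\label{thm:A}
Let $\Gamma$ be a uniformly connected $n$-dimensional quasiperiodic graph.
\begin{enumerate}
\item There is a convex body $P_\Gamma$ whose gauge is asymptotic to the graph
distance, uniformly in both endpoints. For every $x_0$, the rescaled balls
converge to $P_\Gamma$, and $b_{\Gamma,x_0,i}/i^n$ converges to $\Vol(P_\Gamma)$
times the density of the vertices.
\item If $\Gamma$ is given by algebraic numbers, then an algorithm computes
$P_\Gamma$ to any precision.
\end{enumerate}
\end{thm}

We call $P_\Gamma$ the \textit{growth body}. The answer to Question
\ref{q:poly} is no, even for plane tilings.

\begin{thm}[$=$ Theorem \ref{thm:planar}]\label{thm:B}
There is a cut-and-project tiling of the plane by translates of four polyominoes
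whose growth body is not a polygon.
\end{thm}

In its exact form, Question \ref{q:alg} also has a negative answer. Thus
Theorem \ref{thm:A}(2) cannot be improved to an exact computation as in the
periodic case.

\begin{thm}[$=$ Theorem \ref{thm:undec}]\label{thm:C}
Fix $n\ge2$. For undirected, unweighted, uniformly connected $n$-dimensional
quasiperiodic graphs $\Gamma$ given by algebraic numbers, both of the following
problems are undecidable.
\begin{enumerate}
\item Is $P_\Gamma$ a polytope?
\item Is the topological density equal to a given rational number?
\end{enumerate}
\end{thm}

\noindent
One fixed cut-and-project scheme over $\Q(\sqrt[3]2)$ and rational windows
suffice. For $n\ge3$, problem (1) is also undecidable for tilings by polycubes
(Corollary \ref{cor:tiling}). We do not settle these problems for planar graphs
or for the Penrose scheme. The two theories compare as follows.

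\begin{center}
\begin{tabular}{l||cc}\hline
 & periodic & quasiperiodic\\ \hline\hline
limit shape & rational polytope & convex body\\
error in the distance & bounded & sublinear\\
approximation by an algorithm & possible & possible\\
exact determination & possible & undecidable\\ \hline
\end{tabular}
\end{center}

We now describe the closest work outside crystallography. Boivin's theorem
\cite{Boi90} gives a limit shape for almost every realization of an ergodic
metric on $\Z^n$. It gives no uniformity, which is what Theorem \ref{thm:A}(2)
needs and which fails for general windows (Example \ref{ex:window}). Moving a
competitor by an almost period is a standard device in homogenization. Ishii
\cite{Ish00} treats continuous almost periodic media, and Braides, Causin and
Solci \cite{BS11,BCS12} treat interfaces in quasicrystals, which in the plane
are paths. The difficulty in our generality is that a walk may spend a positive
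proportion of its time extremely close to the boundaries of the windows. We
handle this by choosing a gap between scales and moving away from all the
closest boundaries at once.

Non-polygonal shapes are known for ergodic metrics \cite{HM95} and for the
pinwheel tiling \cite{RS96}, whose tiles have infinitely many orientations.
Hieronymi, Nguyen and Pak \cite{HNP} prove undecidability for first-order
sentences involving multiplication by a non-quadratic irrational. Our proof of
Theorem \ref{thm:C} is independent of theirs. It makes the shortest walks run a
counter machine, with the counters encoded by prime exponents as in Minsky
\cite{Min67}.

Section \ref{section:pre} contains the definitions. Theorem \ref{thm:A} is
proved in Section \ref{section:shape}, and Theorem \ref{thm:C} in Section
\ref{section:undec}. Section \ref{section:ex} gives the tiling of Theorem
\ref{thm:B} and examples showing the limits of Theorem \ref{thm:A}. Appendix
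\ref{section:dio} collects the Diophantine estimates used in Section
\ref{section:undec}.

\section{Notation and Preliminaries}\label{section:pre}

\subsection{Notation}
We write $|\cdot|$ and $\Vol$ for the Euclidean norm and volume, and $\vol$ for
the Haar probability measure on $\T^k:=\R^k/\Z^k$. A \textit{convex body} is a
compact convex set with nonempty interior. If $P$ is a convex body with
$0\in\operatorname{int}(P)$, its gauge is $d_P(v):=\min\{t\ge0\mid v\in tP\}$.

A subset of $\R^k$ is \textit{polytopal} if it is bounded and is a finite union
of sets defined by finitely many linear inequalities, strict or not. A subset of
$\T^k$ is polytopal if it is the image of such a set. Polytopal subsets of tori
have null boundary, and their class is closed under Boolean operations and
coordinate projections.

We use the following classical facts.

\begin{thm}[Kronecker, Weyl]\label{thm:KW}
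Let $\rho:\Z^n\to\T^k$ be a homomorphism with dense image.
\begin{enumerate}
\item For every nonempty open $U\subset\T^k$ there is $R$ such that, for every
$z\in\T^k$, each ball of radius $R$ in $\R^n$ contains some $u\in\Z^n$ with
$z+\rho(u)\in U$.
\item For every Riemann integrable $f$ on $\T^k$, convex body $P\subset\R^n$ and
$z\in\T^k$,
\[
\lim_{t\to\infty}t^{-n}\sum_{u\in tP\cap\Z^n}f(z+\rho(u))=\Vol(P)\int_{\T^k}f.
\]
\end{enumerate}
\end{thm}

\subsection{Graphs and walks}
Our conventions follow \cite{IN}. Graphs are directed, and each edge $e$ has a
weight $w(e)\in\Z_{>0}$. An undirected edge is a pair of opposite edges of equal
weight. The weight $w(p)$ of a walk is the sum of the weights of its edges, and
$d_\Gamma(x,y)$ is the least weight of a walk from $x$ to $y$. We put
$B_{\Gamma,x_0,i}:=\{y\mid d_\Gamma(x_0,y)\le i\}$, so that
$b_{\Gamma,x_0,i}=\#B_{\Gamma,x_0,i}$.

An \textit{$n$-dimensional periodic graph} is a graph $\Lambda$ with a free,
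weight-preserving action of $L=\Z^n$ whose quotient $\Lambda/L$ is finite. The
class of a vertex or edge $x$ is written $\overline x$. We fix a realization
$\Phi:V_\Lambda\to\Q^n$ with $\Phi(u+x)=u+\Phi(x)$ for $u\in L$. We put
$\vect(x,y):=\Phi(y)-\Phi(x)$, and $\vect(p):=\vect(x,y)$ for a walk $p$ from
$x$ to $y$.

\subsection{Quasiperiodic graphs}
\begin{defi}\label{defi:qg}
Consider the following data:
\begin{itemize}
\item an $n$-dimensional periodic graph $\Lambda$;
\item a homomorphism $\rho:L\to\T^k$ with dense image;
\item a \textit{phase} map $\varphi:V_\Lambda\sqcup E_\Lambda\to\T^k$ with
$\varphi(u+x)=\rho(u)+\varphi(x)$;
\item a polytopal \textit{window} $W_{\overline x}\subset\T^k$ for each vertex
and each edge $\overline x$ of $\Lambda/L$.
\end{itemize}
Assume that the data are \textit{regular}, that is,
$\varphi(x)\notin\partial W_{\overline x}$ for all $x$. Assume also that the
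vertices and edges $x$ with $\varphi(x)\in W_{\overline x}$ form a nonempty
subgraph $\Gamma$. Then $\Gamma$ is an \textit{$n$-dimensional quasiperiodic
graph}.

We call $\Gamma$ \textit{uniformly connected} if there is $C\ge1$ such that
\[
d_\Gamma(x,y)\le C\,(1+|\vect(x,y)|)\qquad\text{for all }x,y\in V_\Gamma.
\]
We call it \textit{algebraic} if $\rho$, $\varphi$ and the windows are given by
real algebraic numbers.
\end{defi}

\begin{rmk}
The case $k=0$ gives the periodic graphs. The usual cut-and-project
construction starts from a periodic graph with a lattice $L'$ in $E\oplus F$,
where $\dim E=n$, $\dim F=k$ and $L'$ projects densely to $F$. Its windows lie
in $F$. To obtain the form above, write $L'=L\oplus L_0$, where $L_0$ projects
isomorphically onto a lattice in $F$, and let $\T^k$ be the quotient of $F$ by
this lattice. Cut each window into finitely many pieces that inject into $\T^k$,
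keeping regularity, so that the piece of an edge determines the pieces of its
ends. The pieces become the vertices and edges of $\Lambda/L$. The position in
$E$ agrees with $\Phi$ up to a linear isomorphism and a bounded error.

Edges defined by a local rule have windows that are Boolean combinations of
translates of the given windows. In particular, tile adjacency graphs are
covered, whether adjacency means sharing a facet or sharing a point.
\end{rmk}

\section{The growth body}\label{section:shape}

In this section, $\Gamma$ is a uniformly connected quasiperiodic graph with
constant $C$. Fix $D\ge1$ such that $|\vect(e)|\le D$ for all $e\in E_\Lambda$.
By regularity, some vertex window has an interior point. Hence Theorem
\ref{thm:KW}(1) gives $R_0$ such that every point of $\R^n$ lies within $R_0$ of
$\Phi(V_\Gamma)$.

\subsection{Transplanting walks}
In a periodic graph, a walk can be translated to any part of the graph. The
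following proposition is the substitute for this fact.

\begin{prop}\label{prop:move}
For every $\eps>0$ there is $C_\eps$ such that, for every walk $p$ in $\Gamma$
and all $x,y\in V_\Gamma$,
\[
d_\Gamma(x,y)\le(1+\eps)\,w(p)+C\,|\vect(x,y)-\vect(p)|+C_\eps.
\]
\end{prop}

We first fix some notation. For $e\in E_\Lambda$, let $z(e)\in[0,1)^k$ be the
lift of $\varphi(e)$. Choose a finite set $\mathcal H$ of affine hyperplanes of
$\R^k$ whose union contains every point of $[-1,2]^k$ that lies over the
boundary of a window. Let $\mathcal F$ be the finite set of linear forms of norm
one that are constant on some $H\in\mathcal H$. By a \textit{cone} we mean a
nonempty set of the form
$\{h\in\R^k\mid\lambda(h)>0\text{ for all }\lambda\in\mathcal F'\}$ with
$\mathcal F'\subset\mathcal F$. There are finitely many cones, and $\R^k$ is one
of them.

\begin{lem}\label{lem:scales}\hfill
\begin{enumerate}
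\item For every $\delta>0$ there is $R(\delta)\ge1$ with the following property.
For every cone $\mathcal C$, $h_0\in\R^k$ and $\xi\in\R^n$, there are $u\in L$
and $h\in\mathcal C$ such that $|u-\xi|\le R(\delta)$, $|h|<\delta$ and
$\rho(u)=h_0+h$ in $\T^k$.
\item For every $m\ge1$ there is $\eta(m)>0$ with the following property. For
every walk $q$ in $\Lambda$ with at most $m$ edges and every $h_0\in\R^k$, the
hyperplanes $H-z(e)$ ($H\in\mathcal H$, $e$ an edge of $q$) at distance less
than $\eta(m)$ from $h_0$ have a common point.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply Theorem \ref{thm:KW}(1) to the images of the finitely many
nonempty open sets $\{h\in\mathcal C\mid|h|<\delta\}$.

We prove (2). Modulo $L$ there are finitely many walks $q$ with at most $m$
edges. For edges $e,e'$ of such a walk, $z(e)-z(e')$ is a bounded lift of
$\varphi(e)-\varphi(e')$, so it takes finitely many values. Thus only finitely
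many families $\{H-z(e)\}$ occur up to translation. If a subfamily has no common
point, then a linear combination of its affine equations is the constant $1$.
Hence the largest distance from a point to its members has a positive lower
bound. Take $\eta(m)$ below these finitely many bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:move}]
Fix an integer $J>\#\mathcal H/\eps$. Put $\delta_0:=1/2$, and for $0\le j<J$ put
\[
R_j:=R(\delta_j),\qquad m_j:=\lceil R_j/\eps\rceil,\qquad
\delta_{j+1}:=\min\{\eta(m_j),\delta_j/2\}.
\]
These numbers do not depend on $p$, $x$ or $y$.

Let $p=e_1\cdots e_\ell$ start at $x'$, and put $\xi:=\vect(x',x)$. By
regularity, we can choose $h_0\in\R^k$ with $|h_0|<1/2$ such that
$\varphi(e_i)+h_0\in W_{\overline{e_i}}$ for all $i$, and such that the distance
$r(i,H)$ from $h_0$ to $H-z(e_i)$ is positive for all $i$ and $H\in\mathcal H$.
The $J$ intervals $[\delta_{j+1},\delta_j)$ are disjoint. So there is $j$ such
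that at most $\eps\ell$ pairs $(i,H)$ have $r(i,H)\in[\delta_{j+1},\delta_j)$.
Fix this $j$. Call $i$ \textit{bad} if it occurs in such a pair, and
\textit{good} otherwise.

Cut $p$ into $N:=\lceil\ell/m_j\rceil$ blocks of at most $m_j$ consecutive
edges, and consider one block. Call $H-z(e_i)$ \textit{close} if $e_i$ is in the
block and $r(i,H)<\delta_{j+1}$. By Lemma \ref{lem:scales}(2), the close
hyperplanes have a common point $h_1$. For each of them, choose the form
$\lambda\in\mathcal F$ that is constant on it and has $\lambda(h_0-h_1)>0$.
These forms are all positive at $h_0-h_1$, so they define a cone $\mathcal C$.
Take $u$ and $h$ as in Lemma \ref{lem:scales}(1) with $\delta=\delta_j$.

The segment from $h_0$ to $h_0+h$ moves away from every close hyperplane. It is
too short to reach a hyperplane with $r(i,H)\ge\delta_j$. Hence, for every good
$i$ in the block, the segment from $z(e_i)+h_0$ to $z(e_i)+h_0+h$ lies in
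$[-1,2]^k$ and meets no $H\in\mathcal H$. It follows that
$\varphi(u+e_i)=\varphi(e_i)+h_0+h\in W_{\overline{e_i}}$. In other words,
$u+e_i$ is an edge of $\Gamma$.

Translate each block by its own vector $u$, and discard the edges with bad
index, of which there are $b\le\eps\ell$. Put $E:=|\vect(x,y)-\vect(p)|$. To
complete the remaining edges to a walk from $x$ to $y$, we must fill at most
$b+N+1$ gaps between vertices of $\Gamma$. Since each $u$ is within $R_j$ of
$\xi$, the gaps have total Euclidean length at most $Db+2R_jN+E$. Uniform
connectedness and the inequality $R_jN\le\eps\ell+R_j$ give
\begin{align*}
d_\Gamma(x,y)&\le w(p)+C\,(b+N+1+Db+2R_jN+E)\\
&\le w(p)+C(D+4)\eps\ell+C(3R_j+1)+CE.
\end{align*}
We have $\ell\le w(p)$ and $j<J$. The assertion follows after rescaling $\eps$.
\end{proof}

\subsection{The shape theorem}
\begin{thm}\label{thm:shape}
There is a unique convex body $P_\Gamma\subset\R^n$ with
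$0\in\operatorname{int}(P_\Gamma)$ for which the following assertions hold.
\begin{enumerate}
\item For every $\eps>0$ there is $A_\eps$ such that, for all $x,y\in V_\Gamma$,
\[
\bigl|d_\Gamma(x,y)-d_{P_\Gamma}(\vect(x,y))\bigr|\le\eps\,|\vect(x,y)|+A_\eps.
\]
\item For every $x_0\in V_\Gamma$, the sets $\frac1i\Phi(B_{\Gamma,x_0,i})$
converge to $P_\Gamma$ in the Hausdorff metric.
\item For every $x_0\in V_\Gamma$,
\[
\lim_{i\to\infty}\frac{b_{\Gamma,x_0,i}}{i^n}
=\Vol(P_\Gamma)\sum_{\overline x\in V_\Lambda/L}\vol(W_{\overline x}).
\]
\end{enumerate}
\end{thm}
\begin{proof}
For $v\in\R^n$, put $F(v):=\inf_p\bigl(w(p)+C|v-\vect(p)|\bigr)$, where $p$ runs
over all walks in $\Gamma$, including the trivial ones. The function $F$ is
$C$-Lipschitz, and $|v|/D\le F(v)\le C|v|$. By the definition of $F$ and
Proposition \ref{prop:move},
\[
F(\vect(x,y))\le d_\Gamma(x,y)\le(1+\eps)F(\vect(x,y))+C_\eps.\tag{$\diamondsuit$}
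\]
Given $v_1,\dots,v_m$, choose vertices within $R_0$ of the partial sums
$0,v_1,v_1+v_2,\dots$. The triangle inequality for $d_\Gamma$ and
$(\diamondsuit)$ give
\[
F(v_1+\dots+v_m)\le\sum_{i=1}^m\bigl((1+\eps)F(v_i)+C'_\eps\bigr),\tag{$\heartsuit$}
\]
where $C'_\eps:=C_\eps+2CR_0(2+\eps)$. Taking every $v_i$ equal to $sv$ and
using the Lipschitz property, we get
\[
\limsup_{t\to\infty}\frac{F(tv)}t\le\frac{(1+\eps)F(sv)+C'_\eps}{s}
\qquad\text{for all }s>0.
\]
Take the lower limit as $s\to\infty$, and then let $\eps\to0$. This shows that
$\mu(v):=\lim_{t\to\infty}F(tv)/t$ exists. The function $\mu$ is positively
homogeneous, it satisfies $|v|/D\le\mu(v)\le C|v|$, and it is subadditive by
$(\heartsuit)$. So it is the gauge of the convex body $P_\Gamma:=\{\mu\le1\}$.

The functions $v\mapsto F(tv)/t$ are all $C$-Lipschitz, so they converge
uniformly on the unit sphere. Thus $F(v)=\mu(v)+o(|v|)$, and (1) follows from
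$(\diamondsuit)$.

By (1), for every $\eps\in(0,1)$ and all large $i$,
\[
V_\Gamma\cap\Phi^{-1}\bigl((1-\eps)iP_\Gamma\bigr)\subset B_{\Gamma,x_0,i}
\subset V_\Gamma\cap\Phi^{-1}\bigl((1+\eps)iP_\Gamma\bigr).
\]
This gives (2), and hence uniqueness. Applying Theorem \ref{thm:KW}(2) to each
vertex window gives (3).
\end{proof}

For a tile adjacency graph, (2) says that $P_\Gamma$ is the corona limit in the
sense of \cite{ACIK}.

\subsection{An approximation algorithm}
\begin{thm}\label{thm:approx}
There is an algorithm that takes a uniformly connected algebraic quasiperiodic
graph $\Gamma$ and a rational $\eps>0$, and returns a rational polytope within
Hausdorff distance $\eps$ of $P_\Gamma$.
\end{thm}
\begin{proof}
The part of $\Gamma$ within a given radius of $u\in L$ is determined, up to the
translation $u$, by which of finitely many polytopal sets
$W_{\overline x}-\varphi(x)$ contain $\rho(u)$. By regularity and density, a
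given pattern occurs if and only if the corresponding Boolean combination of
these sets has an interior point. This can be tested by Tarski's decision
procedure for real closed fields. So we can list the patterns of any given
radius that occur in $\Gamma$.

Let $\omega$ be the largest edge weight. For $i=1,2,\dots$, compute
\[
P_i:=\tfrac1i\operatorname{conv}\{\vect(p)\mid
p\text{ is a walk in $\Gamma$ with }w(p)<i+\omega\}
\]
and test the following condition.
\begin{itemize}
\item[$(*)$] For every vertex $v$ of $P_i$ and every $x\in V_\Gamma$, there is
$y\in V_\Gamma$ with $d_\Gamma(x,y)\le i$ and $|\vect(x,y)-iv|\le\eps i$.
\end{itemize}
Both tasks involve only patterns of a known radius. Return the first $P_i$ that
satisfies $(*)$.

A shortest walk from $x$ to $y$ splits into at most $d_\Gamma(x,y)/i+1$ walks of
weight less than $i+\omega$. Hence $\vect(x,y)\in(d_\Gamma(x,y)+i)P_i$, and
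Theorem \ref{thm:shape}(2) gives $P_\Gamma\subset P_i$ for every $i$. If $(*)$
holds, iterating it gives vertices $x_m$ with $d_\Gamma(x_0,x_m)\le mi$ and
$|\vect(x_0,x_m)-miv|\le\eps mi$. By Theorem \ref{thm:shape}(2), $v$ is within
$\eps$ of $P_\Gamma$. By convexity, the output is correct.

Finally, Theorem \ref{thm:shape}(1) gives $P_i\to P_\Gamma$. So there is
$\kappa<1$ such that, for all large $i$, each $v\in P_i$ is within $\eps/2$ of
some $v'\in\kappa P_\Gamma$. Given $x$, choose $y$ with $\Phi(y)$ within $R_0$
of $\Phi(x)+iv'$. By Theorem \ref{thm:shape}(1), this $y$ satisfies $(*)$ for
large $i$, uniformly in $x$ and $v$. So the algorithm stops.
\end{proof}

The following observation will detect bodies that are not polygons.

\begin{lem}\label{lem:sup}
Let $P\subset\R^2$ be a convex polygon with $0\in\operatorname{int}(P)$, and let
$\kappa\in\R$. If $g(Q):=\kappa(1+Q)-d_P(1,Q)$ is bounded on $\Z_{>0}$, then it
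attains its supremum there.
\end{lem}
\begin{proof}
The gauge $d_P$ is a maximum of finitely many linear forms. So $g$ is affine for
large $Q$, and hence constant for large $Q$.
\end{proof}

\section{Undecidability}\label{section:undec}

We attach a graph $\Gamma_M$ to each counter automaton $M$. It is a square grid
with extra layers and with shortcuts, and a walk can profit from a shortcut only
after tracing an accepting computation of $M$. If there is no such computation,
the growth body is a square. If there is one, we show that steep walks approach
the best possible profit per column but that no fixed slope attains it. Lemma
\ref{lem:sup} then excludes a polygon.

\subsection{Counter automata $\to$ quasiperiodic graphs}
A \textit{counter automaton} $M$ is a finite directed graph with an initial
state $I$ and a final state $F$. Its edges are called transitions, and each has
a label $\mathrm{inc}_\pi$, $\mathrm{dec}_\pi$ or $\mathrm{zero}_\pi$, where
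$\pi\in\{3,5\}$ names one of two counters. The labels respectively add one to
the counter, subtract one from it, and require it to be zero. We say that $M$
\textit{accepts} if some walk from $I$ to $F$ can be executed with both counters
starting at zero and never becoming negative. Acceptance is undecidable
\cite[Chapter 14]{Min67}. By adding two states, we assume that $I\ne F$, that no
transition ends at $I$, and that every walk from $I$ to $F$ begins with the
labels $\mathrm{zero}_3$, $\mathrm{zero}_5$.

To a transition $\tau$ we attach the pair
\[
(\alpha_\tau,\beta_\tau):=(\pi,1),\ (8,\pi),\ (2,1)\qquad\text{for the labels }
\mathrm{inc}_\pi,\ \mathrm{dec}_\pi,\ \mathrm{zero}_\pi\text{ respectively}.
\]
Thus $1\le\beta_\tau<\alpha_\tau\le8$ and $\alpha_\tau-\beta_\tau\le5$.
Multiplication by $\alpha_\tau/\beta_\tau$ changes the exponents of $3$ and $5$
exactly as $\tau$ changes the counters.

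For $z\in\T^2$, let $\|z\|$ be its distance from $0$ in the maximum norm, and
let $t(z)\le\|z\|$ be the distance from its first coordinate to $\Z$. Put
$\theta:=(\sqrt[3]2,\sqrt[3]4)\in\T^2$. Lemma \ref{lem:dio} provides an absolute
constant $c\in(0,1)$ with the following properties.
\begin{itemize}
\item[(D1)] $\|m\theta\|\ge c\,|m|^{-1/2}$ for every integer $m\neq0$.
\item[(D2)] For all $z\in\T^2$ and $\ell\in\Z_{>0}$, some integer $0\le m<\ell$
has $\|z+m\theta\|\le c^{-1}\ell^{-1/2}$.
\item[(D3)] Infinitely many $q\in\Z_{>0}$ prime to $15$ have
$t(q\theta)\le c^{-1}q^{-1}$.
\end{itemize}
Fix once and for all an integer $K\ge4000/c^2$. For $a,b\in\Z$, put
\[
u_a:=(\sqrt2,\sqrt3)+a\theta\in\T^2,\qquad v_b:=(\sqrt5,\sqrt7)+b\theta\in\T^2.
\]
We use the following conditions on $(u,v)\in\T^2\times\T^2$:
\[
\begin{array}{llll}
(\mathrm E)&\|u-v\|<t(v)/2,\qquad&(\mathrm X_\tau)&
\|\beta_\tau u-\alpha_\tau v\|<t(v)<t(u)<9\,t(v),\\[1mm]
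(\mathrm R)&\|u\|>K\,t(v),&(\mathrm S)&\|v\|<\|u\|.
\end{array}
\]

\begin{defi}
The \textit{layers} are two symbols $O$ and $J$, the states of $M$, and the
pairs $(\tau,j)$ of a transition $\tau$ and a residue $j\in\Z/15\Z$. The
undirected graph $\Gamma_M$ has a vertex $(X;a,b)$ for every layer $X$ and every
$(a,b)\in\Z^2$. Each row of the table below joins $(X;a,b)$ to
$(X';(a,b)+\text{step})$ whenever $(u_a,v_b)$ satisfies the condition.
\begin{center}
\begin{tabular}{llccc}\hline
$X\to X'$& &step&weight&condition\\ \hline\hline
$O\to O$& &$(1,0)$ and $(0,1)$&2&none\\
$O\to X'$&$X'\ne O$ (\textit{switch})&$(0,0)$&3&none\\
$X\to X$&$X$ a state or $X=J$&$(0,1)$&2&none\\
$s\to(\tau,1)$&$\tau$ starts at $s$&$(1,0)$&2&(E) and (R)\\
$(\tau,j)\to(\tau,j+1)$& &$(1,0)$&2&(R)\\
$(\tau,j)\to s'$&$\tau$ ends at $s'$&$(0,1)$&2&$(\mathrm X_\tau)$\\
$F\to I$&(\textit{shortcut})&$(1,1)$&3&none\\
$I\to J$& &$(0,1)$&2&(S)\\
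$J\to I$& &$(1,0)$&2&(S)\\ \hline
\end{tabular}
\end{center}
The edges $(\tau,j)\to s'$ are omitted when $\tau$ has label $\mathrm{zero}_\pi$
and $\pi\mid j$.
\end{defi}

The graph $\Gamma_M$ is an algebraic quasiperiodic graph with
$\rho(a,b)=(a\theta,b\theta)\in\T^4$ and rational windows, and it can be
computed from $M$. To see regularity, note that at a boundary point of a window
some nonzero integral linear form in the four coordinates is an integer. This
does not happen at $(u_a,v_b)$, because
$\Q(\sqrt2,\sqrt3,\sqrt5,\sqrt7)\cap\Q(\sqrt[3]2)=\Q$. The layer $O$ and the
switches make $\Gamma_M$ uniformly connected.

\subsection{Certificates}
An edge is \textit{forward} if it is not a switch and is traversed in the
direction of the table. An edge \textit{crosses column $a$} if it leads from
first coordinate $a$ to first coordinate $a+1$. A nontrivial forward walk that
meets the layer $I$ exactly at its two ends is of one of three kinds:
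\begin{itemize}
\item a single vertical edge;
\item a \textit{slow step}, which passes through $J$ and crosses one column;
\item a \textit{certificate}, which follows a walk $\tau_0\cdots\tau_{r-1}$ from
$I$ to $F$ in $M$ and ends with a shortcut.
\end{itemize}
A certificate has columns $a_0<\dots<a_r$ and rows $b_0<\dots<b_{r-1}$ such that
it performs $\tau_i$ by running from $(a_i,b_i)$ to $(a_{i+1},b_i)$. Put
$\ell_i:=a_{i+1}-a_i$. The requirements on the $i$-th run are exactly these:
\begin{itemize}
\item (E) holds at $(a_i,b_i)$, and $(\mathrm X_{\tau_i})$ holds at $(a_{i+1},b_i)$;
\item (R) holds at $(a,b_i)$ for $a_i\le a<a_{i+1}$;
\item $\pi\nmid\ell_i$ if $\tau_i$ has label $\mathrm{zero}_\pi$.
\end{itemize}
The set $\{a_0,a_0+1,\dots,a_r\}$ of columns crossed by a certificate is called
a \textit{certified interval}. We abbreviate $\alpha_i:=\alpha_{\tau_i}$,
$\beta_i:=\beta_{\tau_i}$ and $t_i:=t(v_{b_i})$.

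The conditions above are only approximate equations. The next lemma shows that
they force exact arithmetic.

\begin{lem}\label{lem:sound}
If a certificate exists, then $M$ accepts.
\end{lem}
\begin{proof}
By (R) and (D2), we have $t_i<1/(cK\sqrt{\ell_i})$. Applying
$(\mathrm X_{\tau_i})$ and the next (E) to $u_{a_{i+1}}$ gives
$\frac23t_i<t_{i+1}<18t_i$. Hence, for $i\le r-2$ and
$\ell:=\max\{\ell_i,\ell_{i+1}\}$,
\[
t_i+t_{i+1}\le19\min\{t_i,t_{i+1}\}<\frac{19}{cK\sqrt\ell}.
\]
Put $e_i:=\alpha_i-\beta_i$ and $z_i:=\beta_iu_{a_{i+1}}-\alpha_iu_{a_i}$. By
(E) and $(\mathrm X_{\tau_i})$, we have $\|z_i\|<t_i+8t_i/2=5t_i$. Since
$u_{a_{i+1}}-u_{a_i}=\ell_i\theta$, we also have
\[
z_i=\alpha_i\ell_i\theta-e_iu_{a_{i+1}},\qquad
z_{i+1}=\beta_{i+1}\ell_{i+1}\theta-e_{i+1}u_{a_{i+1}}.
\]
The integer $m:=e_{i+1}\alpha_i\ell_i-e_i\beta_{i+1}\ell_{i+1}$ therefore
satisfies $|m|\le40\ell$ and
\[
\|m\theta\|=\|e_{i+1}z_i-e_iz_{i+1}\|<25(t_i+t_{i+1})
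<\frac{475}{cK\sqrt\ell}<\frac{c}{\sqrt{40\ell}}.
\]
By (D1), we get $m=0$.

Put $x_i:=\beta_i\ell_i/e_i$ for $i<r$, and $x_r:=x_{r-1}+\ell_{r-1}$. The
equalities $m=0$ show that
\[
x_{i+1}=x_i+\ell_i=\frac{\alpha_i}{\beta_i}\,x_i\qquad(0\le i<r).
\]
If $\tau_i$ has label $\mathrm{zero}_\pi$, then $x_i=\ell_i$ and so
$\pi\nmid x_i$. In particular $x_0=\ell_0$, so every $x_i$ is a positive
integer. The first two transitions show that $x_0$ is prime to $15$. Thus the
exponents of $3$ and $5$ in $x_i$ start at zero, change according to the labels,
stay non-negative and pass every zero test.
\end{proof}

\begin{lem}\label{lem:complete}
If $M$ accepts, then there is $m_0$ such that any $m_0$ consecutive columns
contain a certified interval.
\end{lem}
\begin{proof}
Let $\tau_0\cdots\tau_{r-1}$ be an accepting computation. Put $y_0:=1$ and
$y_{i+1}:=\alpha_iy_i/\beta_i$. These are increasing integers, and the exponents
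of $3$ and $5$ in $y_i$ are the values of the counters. Take a large $q$ as in
(D3). Then $t(y_iq\theta)=y_i\,t(q\theta)>0$ for all $i$. Hence (E) holds for
$(y_iq\theta,y_iq\theta)$, and $(\mathrm X_{\tau_i})$ holds for
$(y_{i+1}q\theta,y_iq\theta)$. For $q\le x\le y_rq$, (D1) gives
\[
\|x\theta\|\ge c\,(y_rq)^{-1/2}>\frac{Ky_r}{cq}\ge K\,t(y_iq\theta),
\]
because $q$ is large. So (R) holds for $(x\theta,y_iq\theta)$.

These are finitely many strict inequalities. They remain true when each first
entry $x\theta$ is replaced by $u_{a+x}=u_a+x\theta$ with $u_a$ close enough to
$0$, and each second entry $y_iq\theta$ by some $v_{b_i}$ close enough to it. By
Theorem \ref{thm:KW}(1), such $a$ occur with bounded gaps, and such rows
$b_0<\dots<b_{r-1}$ exist. Put $a_i:=a+y_iq$. At a transition with label
$\mathrm{zero}_\pi$, the length $\ell_i=y_iq$ is prime to $\pi$. So we obtain a
certificate for each such $a$.
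\end{proof}

\begin{lem}\label{lem:deep}\hfill
\begin{enumerate}
\item For every $m$ there is $\delta>0$ such that $\|u_a\|>\delta$ for each
column $a$ of each certified interval with at most $m$ columns.
\item A slow step across column $a$ has at least $c^2/(4\|u_a\|^2)$ vertical
edges.
\end{enumerate}
\end{lem}
\begin{proof}
By (E) and $(\mathrm X_{\tau_i})$, we have
$t(\ell_i\theta)\le t(u_{a_i})+t(u_{a_{i+1}})<11t_i$. So
$t_i>\delta:=\min_{1\le\ell\le m}t(\ell\theta)/11>0$. Each column satisfies
$\|u_a\|>t_i$ for some $i$, by (R) if $a<a_r$ and by $(\mathrm X_{\tau_{r-1}})$
if $a=a_r$. This proves (1).

If a slow step has $h\ge1$ vertical edges, then (S) holds in two rows $b$ and
$b+h$. So $\|h\theta\|<2\|u_a\|$, and (2) follows from (D1).
\end{proof}

\subsection{The growth body of $\Gamma_M$}
The \textit{gain} of a walk $p$ with displacement $(a,b)$ is $2(a+b)-w(p)$. Gain
is additive. A forward shortcut has gain $1$, and every other forward edge has
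gain $0$. Edges that are not forward are called \textit{defects}. A defect has
gain at most $-3$, and it changes each coordinate by $0$ or $-1$.

Let $p$ be a walk that starts in the layer $O$ and has $f$ defects. Removing the
defects leaves $f+1$ forward walks, some possibly trivial, and the first of them
stays in $O$. Cut these walks at each visit to the layer $I$, and call the
resulting nontrivial walks \textit{pieces}. All but at most $2(f+1)$ pieces
begin and end in $I$. We call the others \textit{incomplete}. A forward shortcut
is the last edge of a piece, and this piece is either a certificate or the first
piece after a defect. Therefore
\[
(\text{gain of }p)\le\#\{\text{pieces that are certificates}\}+f-3f.\tag{$\spadesuit$}
\]

\begin{prop}\label{prop:no}
If $M$ does not accept, then $P_{\Gamma_M}=\{(a,b)\mid|a|+|b|\le1/2\}$.
\end{prop}
\begin{proof}
Let $p$ join two vertices of the layer $O$, with displacement $(a,b)$. By Lemma
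\ref{lem:sound} and $(\spadesuit)$, applied to $p$ and to its reverse, we have
$w(p)\ge2|a+b|$. The inequality $w(p)\ge2|a-b|$ holds edge by edge. So
$w(p)\ge2(|a|+|b|)$, and equality is attained inside $O$.
\end{proof}

\begin{prop}\label{prop:yes}
If $M$ accepts, then $P_{\Gamma_M}$ is not a polygon.
\end{prop}
\begin{proof}
For $Q,A\in\Z_{>0}$, let $G_Q(A)\ge0$ be the largest gain of a walk from
$(O;0,0)$ to $(O;A,QA)$. By Theorem \ref{thm:shape},
\[
g(Q):=\lim_{A\to\infty}G_Q(A)/A=2(1+Q)-d_{P_{\Gamma_M}}(1,Q).
\]
Let $N(A)$ be the largest number of disjoint certified intervals in $[0,A)$, and
put $\nu:=\limsup_{A\to\infty}N(A)/A\le1$. We show that $\sup_Qg(Q)\ge\nu$ and
that $g(Q)<\nu$ for every $Q$. The assertion then follows from Lemma
\ref{lem:sup}. Let $m_0$ be as in Lemma \ref{lem:complete}.

\smallskip
\textit{Step 1: $\sup_Qg(Q)\ge\nu$.}
For $m<2m_0$, let $U_m$ be the set of $z\in\T^2$ for which the requirements for
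a certificate with $m$ columns can be met when the column phases are
$z,z+\theta,\dots,z+(m-1)\theta$ and the row phases are chosen freely in $\T^2$.
There are finitely many choices of the $\tau_i$ and $\ell_i$. So $U_m$ is a
finite union of projections of open polytopal sets, and hence is open and
polytopal. The set $Y:=\{0\}\cup\bigcup_{m<2m_0}\partial U_m$ is closed and
null. Let $\eps>0$. By Theorem \ref{thm:KW}(2), $Y$ has an open neighbourhood
$Y'$ such that, for large $A$, at most $\eps A$ columns $a\in[0,A)$ have
$u_a\in Y'$.

Each $z\in U_m$ has a neighbourhood on which the requirements hold for all row
phases in certain fixed nonempty open sets. By Theorem \ref{thm:KW}(1), $v_b$
enters each of these sets with bounded gaps, and a walk can wait for this by
moving vertically in a state layer. In the same way, a walk can wait in $I$ and
in $J$ for (S) when $\|u_a\|$ is bounded below. The sets $U_m\setminus Y'$ are
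compact, and $0\in Y'$. Hence there is $Q$ such that, from every $(I;a,b)$ with
$u_a\notin Y'$, each of the following can be done within $Q$ rows, after waiting
in $I$:
\begin{itemize}
\item cross column $a$ by a slow step;
\item cross the $m$ columns starting at $a$ by a certificate, if $u_a\in U_m$.
\end{itemize}

Take $N(A)$ disjoint certified intervals in $[0,A)$. Each has fewer than $2m_0$
columns, since otherwise it could be replaced by two. Discard those whose first
column has phase in $Y'$. Now start at $(O;0,0)$ and switch to $I$. Cross each
remaining interval by a certificate. Cross every other column $a$ by a slow step
if $u_a\notin Y'$, and through the layer $O$, with gain $-6$, if $u_a\in Y'$.
This uses at most $QA$ rows. Finally switch to $O$ and go up to $(O;A,QA)$. We
obtain $G_Q(A)\ge N(A)-7\eps A-6$ for large $A$. So $g(Q)\ge\nu-7\eps$.

\smallskip
\textit{Step 2: $g(Q)<\nu$.}
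Suppose that $g(Q)\ge\nu$, so that $N(A)-G_Q(A)\le o(A)$. Let $p$ be a walk that
attains $G_Q(A)$, and let $f$ be its number of defects. Assign each column of
$[0,A)$ to the piece in which $p$ first crosses it. The columns assigned to one
piece form an interval. Call a certificate among the pieces \textit{fresh} if
every column that it crosses is assigned to it, and let $\sigma$ be the number
of fresh certificates. Their intervals are disjoint, so $\sigma\le N(A)$.

At most $A+f$ edges of $p$ cross a column, and $A$ of them are first crossings
of columns of $[0,A)$. So at most $f$ certificates are not fresh. By
$(\spadesuit)$, we get $G_Q(A)\le\sigma-f\le N(A)-f$. It follows that
\[
f=o(A),\qquad N(A)-\sigma=o(A).
\]

Call a piece \textit{exceptional} in the following two cases.
\begin{itemize}
\item[(i)] It is incomplete, or it is a certificate that is not fresh. There are
at most $3f+2$ such pieces.
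\item[(ii)] It is a fresh certificate with at least $2m_0$ columns.
\end{itemize}
If $m$ columns are assigned to an exceptional piece, then they contain
$\lfloor m/m_0\rfloor$ disjoint certified intervals. Combining these with the
other fresh certificates gives
\[
N(A)-\sigma\ge\sum_{\text{(i)}}\lfloor m/m_0\rfloor
+\sum_{\text{(ii)}}\bigl(\lfloor m/m_0\rfloor-1\bigr).
\]
In case (ii) we have $\lfloor m/m_0\rfloor-1\ge m/(3m_0)$. So the number of
columns assigned to exceptional pieces is at most
$3m_0(N(A)-\sigma)+m_0(3f+2)=o(A)$.

Take $\delta<1/2$ as in Lemma \ref{lem:deep}(1) for $m=2m_0$. All but $o(A)$ of
the columns $a\in[0,A)$ with $\|u_a\|<\delta$ are then assigned to slow steps.
The walk $p$ has at most $QA+f$ forward vertical edges. By Lemma
\ref{lem:deep}(2) and Theorem \ref{thm:KW}(2), for every $\delta'\in(0,\delta)$,
\[
Q\ge\int_{\delta'<\|z\|<\delta}\frac{c^2}{4\|z\|^2}\,dz
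=2c^2\log\frac{\delta}{\delta'}.
\]
This is false for small $\delta'$.
\end{proof}

\subsection{The decision problems}
\begin{thm}\label{thm:undec}
Fix $n\ge2$. Consider undirected, unweighted, uniformly connected
$n$-dimensional algebraic quasiperiodic graphs $\Gamma$ without loops or
multiple edges.
\begin{enumerate}
\item No algorithm decides whether $P_\Gamma$ is a polytope.
\item No algorithm decides whether the topological density of $\Gamma$ equals a
given rational number.
\end{enumerate}
\end{thm}
\begin{proof}
In the periodic graph underlying $\Gamma_M$, replace each edge of weight $w$ by
a path of $w$ edges of weight one. Give the original window to one of these
edges, and the window $\T^4$ to the other edges and to the new vertices.
Distances between old vertices do not change, and neither does the growth body.
Since all weights were at least $2$, the new graph has no loops or multiple
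edges.

Let $\Gamma$ be its Cartesian product with the standard grid $\Z^{n-2}$. Then
$P_\Gamma$ is the convex hull of $P_{\Gamma_M}$ and of the last $n-2$ unit
vectors and their negatives. So $P_\Gamma$ is a polytope exactly when
$P_{\Gamma_M}$ is a polygon. By Propositions \ref{prop:no} and \ref{prop:yes},
this happens exactly when $M$ does not accept. This proves (1).

Because of the layer $O$, the body $P_{\Gamma_M}$ always contains the square of
Proposition \ref{prop:no}. So its area is $1/2$ if $M$ does not accept, and is
larger if $M$ accepts. We have $\Vol(P_\Gamma)=2^{n-1}\Vol(P_{\Gamma_M})/n!$,
and all vertex windows equal $\T^4$. Now (2) follows from Theorem
\ref{thm:shape}(3).
\end{proof}

\begin{cor}\label{cor:tiling}
For $n\ge3$, Theorem \ref{thm:undec}(1) remains true for the adjacency graphs of
tilings of $\R^n$ by translates of finitely many polycubes.
\end{cor}
\begin{proof}
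Let $\Gamma\subset\Lambda$ be the graph in the last proof. Since $n\ge3$, we can
draw $\Lambda$ periodically in a sufficiently fine cubic grid. The vertices are
drawn as disjoint boxes. The edges are drawn as disjoint polycube tubes, each of
which meets only the boxes of its two ends, along facets. Such a drawing can be
found by exhaustive search. Attach the tube of each edge of $\Gamma$ to one of
its two boxes, by a periodic rule. We obtain a tile $S_x$ for each
$x\in V_\Gamma$. Two of these tiles share a facet if their vertices are
adjacent, and are disjoint otherwise.

Disjoint tiles are at least one grid unit apart, and the tiles have bounded
diameter. From these bounds and the explicit constant of uniform connectedness,
we can compute $\kappa>0$ such that disjoint tiles $S_x$ and $S_y$ are at
distance at least $\kappa\,d_\Gamma(x,y)$. Fill the rest of $\R^n$ with the
cubes of a finer grid, of diameter at most $\kappa$. A chain of these cubes
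between disjoint tiles $S_x$ and $S_y$ has at least $d_\Gamma(x,y)$ members. So
the distance between $S_x$ and $S_y$ in the adjacency graph is $d_\Gamma(x,y)$,
and the adjacency graph has growth body $P_\Gamma$. It is obtained from $\Gamma$
by a local rule, so it is an algebraic quasiperiodic graph.
\end{proof}

\section{Examples}\label{section:ex}

\subsection{A plane tiling whose growth body is not a polygon}
Let $\{x\}$ be the fractional part of $x$. For $a,b\in\Z$, put
\[
\xi_a:=\{\sqrt2\,a+\tfrac12\},\qquad
\zeta_b:=\max\bigl(\{\sqrt3\,b+\tfrac13\},\{\sqrt5\,b+\tfrac13\}\bigr).
\]
Start from the unit squares centred at the points of $\Z^2$. Whenever
$\zeta_b<\xi_a$, cut a square of side $1/4$ from the lower right corner of the
tile at $(a,b+1)$, and glue it to the tile at $(a,b)$. The result is a tiling by
translates of four polyominoes.

Let $\Gamma$ be the graph in which two tiles are adjacent when they share a
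segment. It is the square grid with a diagonal from $(a,b)$ to $(a+1,b+1)$
whenever $\zeta_b<\xi_a$. This is a uniformly connected quasiperiodic graph with
$\rho(a,b)=(\sqrt2a,\sqrt3b,\sqrt5b)$. The window of the diagonals is the
pyramid $\{z\in[0,1)^3\mid\max(z_2,z_3)<z_1\}$. The shifts $1/2$ and $1/3$
ensure regularity.

\begin{thm}\label{thm:planar}
The growth body of this tiling is not a polygon.
\end{thm}
\begin{proof}
Put $g(Q):=1+Q-d_{P_\Gamma}(1,Q)\ge0$ for $Q\in\Z_{>0}$. Take a shortest walk
$p$ from $(0,0)$ to $(A,QA)$. Suppose that it has $\sigma$ steps $(1,1)$ and $f$
steps that decrease a coordinate. Then $A+QA-w(p)\le\sigma-2f$.

At most $A+f$ steps increase the first coordinate, and at most $QA+f$ steps
increase the second. So at least $\sigma-2f$ diagonal steps are first crossings
both of a column $a\in[0,A)$ and of a row $b\in[0,QA)$. These steps use distinct
columns and distinct rows. For $\delta\in(0,1)$, each of them has
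$\xi_a\ge\delta$ or $\zeta_b<\delta$. By Theorem \ref{thm:KW}(2), we get
$g(Q)\le1-\delta+\delta^2Q$. Taking $\delta=1/(2Q)$ gives
\[
g(Q)\le1-\frac1{4Q}<1.
\]

On the other hand, fix $\delta\in(0,1)$. By Theorem \ref{thm:KW}(1), there is
$Q$ such that any $Q$ consecutive rows contain one with $\zeta_b<\delta$. So a
walk that only moves up and to the right can cross every column with
$\xi_a\ge\delta$ by a diagonal, using at most $Q$ rows per column. This gives
$g(Q)\ge1-\delta$. Hence $\sup g=1$ is not attained, and Lemma \ref{lem:sup}
applies.
\end{proof}

\subsection{Limits of the shape theorem}
\begin{ex}\label{ex:window}
In Theorem \ref{thm:shape}(1), polytopal windows cannot be replaced by windows
with null boundary. Let $\alpha$ be irrational, and put
\[
U_j:=\bigcup_{0\le i<j}\bigl(i\alpha+(0,8^{-j})\bigr)\subset\T^1,\qquad
W:=\bigcup_{j\ge1}U_j\times(2^{-j-1},2^{-j})\subset\T^2.
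\]
The boundary of $W$ is null. Give all edges of the square grid weight $2$. Add
an edge of weight $1$ between $(a,b)$ and $(a+1,b)$ whenever
$\gamma+(a\alpha,b\alpha)\in W$. Almost every $\gamma\in\T^2$ is regular. Since
$\vol(\bigcup_jU_j)<1/2$, Birkhoff's ergodic theorem gives
$d_\Gamma((0,0),(j,0))\ge3j/2$ for almost every $\gamma$ and all large $j$.
However, for every $j$ there is a vertex $x$ with $d_\Gamma(x,x+(j,0))=j$.
\end{ex}

\begin{ex}
The error in Theorem \ref{thm:shape}(1) can be unbounded. On $\Z$, join $a$ and
$a+1$ by an edge of weight $1$ if $\{\sqrt2a+\frac13\}<\frac12$, and of weight
$2$ otherwise. Then $d_{P_\Gamma}(a)=\frac32|a|$. By Kesten's theorem
\cite{Kes66}, an interval has bounded discrepancy for the rotation by $\sqrt2$
only if its length lies in $\Z+\Z\sqrt2$. So $d_\Gamma(0,a)-\frac32|a|$ is
unbounded. Thus the invariants $C_1$ and $C_2$ of \cite{IN} need not both be
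finite for a quasiperiodic graph, and a growth form in the bounded-error sense
of \cite{HS} need not exist.
\end{ex}

\appendix
\section{Diophantine estimates}\label{section:dio}

The arguments below are classical (cf.\ \cite[Chapters I and V]{Cas57}).

\begin{lem}\label{lem:dio}
There is $c\in(0,1)$ for which {\rm(D1)}, {\rm(D2)} and {\rm(D3)} hold.
\end{lem}
\begin{proof}
Put $\vartheta:=\sqrt[3]2$. Let $m\neq0$ and $\eps:=\|m\theta\|$. Let $m_1$ and
$m_2$ be the integers nearest to $m\vartheta$ and $m\vartheta^2$. The nonzero
algebraic integer $m\vartheta^2+m_1\vartheta+m_2$ has absolute value at most
$6|m|$. Its other two conjugates are
$\omega\vartheta(m_1-m\vartheta)+(m_2-m\vartheta^2)$, where $\omega$ is a
primitive cube root of unity. They have absolute value at most $3\eps$. Taking
the norm gives $1\le54|m|\eps^2$. So $\|m\theta\|\ge|m|^{-1/2}/8$, which proves
(D1).

For $s\in\Z_{>0}$, consider the lattice
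\[
\bigl\{\bigl(m/s,\ \sqrt s\,(m\vartheta-m_1),\ \sqrt s\,(m\vartheta^2-m_2)\bigr)
\ \big|\ m,m_1,m_2\in\Z\bigr\}\subset\R^3.
\]
It has covolume one, and its nonzero vectors have maximum norm at least $1/8$.
By Minkowski's second theorem, the product of its successive minima is at most
one, so each of them is at most $64$. Hence every point of $\R^3$ is within
$R:=96$ of the lattice in the maximum norm. Apply this to $(R,-\sqrt s\,z)$,
where $z$ is lifted to $\R^2$. We obtain $0\le m\le2Rs$ with
$\|z+m\theta\|\le R/\sqrt s$. For $\ell\ge3R$, take $s=\lfloor\ell/(3R)\rfloor$.
Then $m<\ell$ and $\|z+m\theta\|\le R\sqrt{6R/\ell}$. For $\ell<3R$, this bound
holds with $m=0$. This proves (D2).

Let $q'<q''$ be the denominators of two consecutive convergents of $\vartheta$.
They are coprime, and both $t(q'\theta)$ and $t(q''\theta)$ are less than
$1/q''$. Choose $1\le r',r''\le15$ with $q:=r'q'+r''q''\equiv1\pmod{15}$. Then
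$q''\le q\le30q''$ and $t(q\theta)\le30/q''\le900/q$. This proves (D3).
\end{proof}

\end{document}
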